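# Heteroscedasticity Identifies Counterfactual Distributions from Invalid Instruments without an Outcome Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendelian randomization (MR) uses genetic variants as instrumental variables (IVs). The MR GENIUS method allows every variant to be invalid, by exploiting heteroscedasticity of the exposure. It needs an outcome model on a chosen scale, and it restricts interactions with unmeasured confounders. We show that neither requirement is needed when pleiotropy acts through $k$ unknown linear pathways and at least $k+2$ candidate IVs are available. Suppose that some IVs change the spread of an independent component of the exposure, and that the others have full support. We prove that the distribution of each counterfactual outcome is then identified. The pathways may interact arbitrarily with the exposure and with the confounders. The exposure may be binary, ordinal, or continuous on an unknown scale. For $p$ weak discrete variants with $p\log n=o(n)$, we construct consistent estimators of a valid instrument and of an average causal slope, with an explicit rate when the independent component is normal. A local result covers nonlinear pathways and bounded support.

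*Key words and phrases:* confounding, convolution equation, exclusion restriction, heteroscedasticity, instrumental variable, nonseparable model.

## 1. Introduction

Mendelian randomization (MR) seeks the effect of an exposure on an outcome, despite unmeasured confounding, by treating genetic variants as instrumental variables (IVs). A variant is a valid IV when

- **(a)** it is related to the exposure;
- **(b)** it is independent of the unmeasured confounders;
- **(c)** it influences the outcome only through the exposure.

Pleiotropy makes (b) and (c) doubtful for almost any particular variant. Three strands of work respond to this problem; see Kang et al. (2024) for a review.

The first strand restricts the pattern of invalidity across variants. One may assume that a majority or a plurality are valid (Kang et al., 2016; Guo et al., 2018), or that direct effects are orthogonal to instrument strength (Kolesár et al., 2015; Bowden et al., 2015). These methods concern linear outcome models. Li and Guo (2020) allow an unknown link function and let invalidity act through a few linear indices. Their setting is the closest to ours, but they require a majority of valid IVs.

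The second strand uses other structure in the data. Examples are interactions among IVs (Sun et al., 2023; Bu et al., 2026), local irrelevance of an IV (D'Haultfœuille et al., 2024), and invariance of a latent valid instrument across populations (Huang et al., 2026).

The third strand uses heteroscedasticity (Rigobon, 2003; Lewbel, 2012). Tchetgen Tchetgen, Sun and Walter (2021) developed this idea into MR GENIUS, which needs no valid IV. Ye et al. (2024) extended it to many weak IVs, and Liu et al. (2023) used heteroscedasticity of the outcome instead. MR GENIUS treats additive, multiplicative and additive hazards models separately, each under its own restrictions on interactions with the confounders. Such restrictions depend on the scale of measurement, and logistic and proportional hazards models generally violate them. Kolesár and Plagborg-Møller (2024) found that a nonparametric analogue of the approach leaves very large identified sets. This raises the question of whether heteroscedasticity can identify causal effects without a functional form for the outcome.

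We show that it can. If pleiotropy acts through fewer pathways than there are variants, some unknown combination of the variants moves the exposure and leaves the pathways fixed. A variant that adds noise to the exposure has the same effect on the data as a random displacement of the genotype in that direction. This gives an observable convolution equation. We prove that every direction solving the equation is valid, and that all models compatible with the data have the same counterfactual distributions. We know of no earlier point identification result of this generality when all IVs may be invalid.

Section 2 gives the model. Section 3 contains the main theorem, examples showing what fails without its assumptions, and an estimator for discrete genotypes. Section 4 treats nonlinear pathways, covariates and censoring. Section 5 discusses limitations. Proofs are in the appendix.

## 2. Notation and definitions

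We observe $n$ independent copies of $(A,G,Y)$, with real exposure $A$, real outcome $Y$ and candidate IVs $G=(X,S)$. The vector $X\in\mathbb R^p$ contains variants or polygenic scores. The variable $S$ takes finitely many values, each with positive probability. It represents the genotype at loci that affect the variability of the exposure.

Let $U$ be an unobserved element of an arbitrary measurable space. The counterfactual outcomes are $Y(a)=y(a,U)$, where $y$ is jointly measurable, and $Y=Y(A)$. Every determinant of $Y$ other than $A$ is placed in $U$, including direct effects of $G$. Violations of (b) and (c) thus both appear as dependence of $U$ on $G$.

**Assumption 1 (exposure).** For a nondecreasing, nonconstant $T:\mathbb R\to\mathbb R$ and a real measurable function $W$ of $U$,
$$A=T(\gamma'X+W+\varepsilon).$$
The law of $\varepsilon$ given $(G,U)$ depends only on $S$. It is denoted $Q_S$.

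**Assumption 2 (pathways).** There are $k\ge0$, a $p\times k$ matrix $B$ such that $(\gamma,B)$ has rank $k+1$, vectors $\delta_s\in\mathbb R^k$ and a probability kernel $\Lambda$ such that
$$U\mid G\ \sim\ \Lambda(\,\cdot\mid B'X+\delta_S).$$

**Assumption 3 (heteroscedasticity).** Let $q_s$ be the characteristic function of $Q_s$. For every $\xi\ne0$, the modulus $|q_s(\xi)|$ is not the same for all $s$.

**Assumption 4 (support).** Given $S=s$, $X$ has an almost everywhere positive density on $\mathbb R^p$.

All of $T,\gamma,k,B,\delta_s,Q_s,\Lambda,W$ and $y$ are unknown.

Assumption 1 is a version of the latent heterogeneity model by which Tchetgen Tchetgen, Sun and Walter (2021, Section 3.1) motivate MR GENIUS. The noise $\varepsilon$ arises from interactions of $S$ with factors unrelated to the outcome. The unknown $T$ removes the choice of scale and allows binary and ordinal exposures.

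Assumption 2 is in the spirit of the dimension reduction condition of Li and Guo (2020). It says that the variants act on $U$ through $k$ additive traits. Every variant may affect every trait, and the traits may modify both the causal effect and the confounding term $W$. The case $k=1$ includes linear, logistic, probit and proportional hazards models with a pleiotropic term $\alpha'X+\delta_S$ and an arbitrary confounder independent of $G$, whenever $\alpha$ and $\gamma$ are linearly independent.

For normal $\varepsilon$, Assumption 3 says exactly that $\operatorname{var}(\varepsilon\mid S)$ is not constant. The same is true within the logistic and Laplace location-scale families. If $S$ is binary and $\varepsilon=S\Gamma$ for an independent random effect $\Gamma$, it says that $\Gamma$ is *nonlattice*, that is, not concentrated on any set $e_0+h\mathbb Z$.

Assumption 4 is a large support condition like that of Imbens and Newey (2009). It holds for normal polygenic scores, and it is replaced in Sections 3.2 and 4.1.

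Our target is
$$F_C(a,x,s)=\Pr\{Y(a)\in C\mid X=x,S=s\},\qquad C\subset\mathbb R\text{ Borel}.$$
"Almost every $(a,x)$" refers to the product of the law of $A$ and Lebesgue measure. For a discrete exposure, this covers every level. A vector $w\in\mathbb R^p$ is a *valid direction* if, for all $t,s,C$,
$$F_C(a,x+tw,s)=F_C(a,x,s)\quad\text{for almost every }(a,x).$$

## 3. Identification and estimation without an outcome model

By the rank condition, there are vectors $v$ and $d_s$ with
$$B'v=0,\qquad \gamma'v=1,\qquad B'd_s=\delta_s,\qquad \gamma'd_s=0.$$
The direction $v$ is valid. Its existence alone identifies nothing: in a homoscedastic linear model, different values of the causal effect fit the data equally well, each with its own $v$.

For bounded measurable $\psi$, define the observable regression
$$R_s^\psi(x)=E\{\psi(A,Y)\mid X=x,S=s\}.$$
Write $(f\star\nu)(x)=\int f(x+z)\,\nu(dz)$. Let $\nu_s$ be the law of $d_s+ev$ when $e\sim Q_s$. The model implies
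$$R_s^\psi\star\nu_{s'}=R_{s'}^\psi\star\nu_s\quad\text{almost everywhere, for all }s,s',\psi. \tag{3.1}$$
Our main result says that this equation has no invalid solutions, and that the counterfactual distributions are determined.

**Theorem 3.1.** *Suppose that Assumptions 1–4 hold.*

*(i) Let $\tilde v,\tilde d_s$ be any vectors, and let $\tilde Q_s$ be any laws satisfying Assumption 3. Let $\tilde\nu_s$ be the law of $\tilde d_s+e\tilde v$ when $e\sim\tilde Q_s$. If (3.1) holds with $\tilde\nu_s$ in place of $\nu_s$, then $\tilde v$ is a valid direction.*

*(ii) Any two models that satisfy Assumptions 1–4 and give the same law of $(A,G,Y)$ give the same law of $Y(a)$ conditional on $G=(x,s)$, for every $s$ and almost every $(a,x)$.*

The proof is in Appendix A.2. The two models in (ii) may differ in every component, including $k$ and $T$. No completeness, smoothness or genericity condition is placed on the outcome. Averaging over $G$ identifies the marginal law of $Y(a)$, and hence the average dose-response curve, quantile effects, and marginal causal risk and odds ratios.

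Given the direction $v$ of any model compatible with the data, the target has an explicit form. Let $\kappa(I)$ be the Lebesgue measure of $T^{-1}(I)$. Then
$$\int_{\mathbb R}\Pr(A\in I,\,Y\in C\mid X=x+tv,\,S=s)\,dt=\int_I F_C(a,x,s)\,\kappa(da), \tag{3.2}$$
and the choice $C=\mathbb R$ gives $\kappa(I)$. If $T$ attains its supremum $a_+$, then
$$F_C(a_+,x,s)=\lim_{t\to\infty}\Pr(A=a_+,\,Y\in C\mid X=x+tv,\,S=s), \tag{3.3}$$
and similarly at its infimum $a_-$. For a known valid IV, these are the control function formula (Imbens and Newey, 2009) and identification at infinity (Heckman, 1990). The new point is that the valid IV need not be known.

The idea behind (i) is easiest to see when $\varepsilon=S\Gamma$. Integration along the true $v$ removes the noise and leaves a function of the pathways. A solution $\tilde v$ of (3.1) makes this function harmonic for a random walk whose random steps are along $\tilde v$. A counterfactual probability is bounded, and by the theorem of Choquet and Deny (1960) a bounded harmonic function is invariant under the steps of the walk.

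### 3.1 Sharpness of the assumptions

**Lemma 3.2.** *Let $X\sim N(0,I_2)$, $S\sim\mathrm{Bernoulli}(1/2)$ and $\Gamma$ be independent, and let $\varepsilon=S\Gamma$.*

*(i) For every law of $\Gamma$ that violates Assumption 3, there are two models satisfying Assumptions 1, 2 and 4 with the same observed data. In one the exposure has no effect on anyone. In the other the law of $Y(a)$ given $G$ depends on $a$.*

*(ii) Let $\Gamma$ be standard normal, and allow the law of $U$ to depend on two linear indices of the three IVs. Then a single observed law is compatible with every constant causal slope $\beta\in[-1,1]$.*

The proof is in Appendix A.3. Thus, when $S$ adds independent noise, Assumption 3 is necessary and sufficient for identification to hold whatever the outcome mechanism. Part (ii) shows that $k+1$ IVs do not suffice in general for $k$ pathways.

### 3.2 Estimation with many weak discrete variants

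We now replace Assumption 4 by a polygenic model for discrete genotypes. Let $X$ have independent, uniformly bounded coordinates with mean zero and variance one. Let $S$ be binary and independent of $X$, and let $A$ and $Y$ take values in $[0,1]$. Assumptions 1 and 2 are taken to hold with
$$\varepsilon=S(\alpha+\sigma\Gamma),\qquad (\gamma,B)=M(\gamma_0,B_0).$$
Here $\sigma>0$, $\Gamma\sim Q$ is independent of $(G,U)$, and $M$ is an unknown $p\times(k+1)$ matrix with orthonormal columns. Each row of $M$ has norm at most a known $\eta$. Effects spread evenly over the variants correspond to $\eta$ of order $p^{-1/2}$. We let $p$, $M$, $\eta$ and the law of $X$ vary with $n$, and hold everything else fixed.

The *limit model* replaces $M'X$ by $Z\sim N(0,I_{k+1})$. Denote its regressions by $\bar R_s^\psi$, so that $R_s^\psi(x)=\bar R_s^\psi(M'x)$. Define $v_0,d_0\in\mathbb R^{k+1}$ by
$$B_0'v_0=0,\qquad \gamma_0'v_0=\sigma,\qquad B_0'd_0=\delta_1-\delta_0,\qquad\gamma_0'd_0=\alpha .$$
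In the limit model, $V=v_0'Z$ is independent of $S$, $U$, $\varepsilon$ and the component of $Z$ orthogonal to $v_0$. Let $A^*$ be the exposure obtained by replacing $V$ with an independent copy $V^*$. Our estimand, computed in the limit model, is
$$\tau=\frac{E(YV)}{E(AV)}=\frac{E[(V-V^*)\{Y(A)-Y(A^*)\}]}{E\{(V-V^*)(A-A^*)\}}.$$
Since $(V-V^*)(A-A^*)\ge0$, this is an average of individual causal slopes with nonnegative weights, as in Angrist, Graddy and Imbens (2000). The denominator is positive because $T$ is not constant.

**Assumption 5.**

- **(5a)** The derivatives of $\bar R_0^\psi$ up to order three are bounded, uniformly over $0\le\psi\le1$.
- **(5b)** Every valid direction of the limit model is a multiple of $v_0$.
- **(5c)** $Q$ belongs to a known weakly compact set $\mathcal Q$ of nonlattice laws, and $|v_0|\le r_1$, $|d_0|\le r_2$ for known $r_1,r_2$.

Condition (5a) holds if $W$ and the pathway traits contain independent normal errors. Condition (5b) says that no pathway is redundant.

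Put $\|z\|=\max(|z|,\max_i|z_i|/\eta)$, where $|z|$ is the Euclidean norm. Let $\psi_1,\psi_2,\dots$ list the indicators $1(A\le a,Y\le c)$ with $a,c$ rational. The estimator, which does not require $k$, has three steps.

1. Given $z\in\mathbb R^p$, round its coordinates toward zero to multiples of $n^{-2}$. Split the observations with $S=s$ into $\lceil40p\log n\rceil$ equal blocks, discarding any remainder. Let $\hat K_{sj}(z)$ be the median of the block means of $\psi_j(A,Y)\exp(z'X-|z|^2/2)$, truncated to $[0,1]$.

2. Choose $(\hat v,\hat d,\hat Q)$ with $\|\hat v\|\le r_1$, $\|\hat d\|\le r_2$ and $\hat Q\in\mathcal Q$ to minimize, within $1/n$,
$$\hat D(v,d,\tilde Q)=\max_{j\le n}\ \sup_{\|z\|\le1}\ \frac1j\Big|\hat K_{1j}(z)-\int\hat K_{0j}(z+d+ev)\,\tilde Q(de)\Big|.$$

3. With $\mathbb P_n$ denoting the sample mean, set $\hat\tau=\mathbb P_n(Y\hat v'X)/\mathbb P_n(A\hat v'X)$.

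**Theorem 3.3.** *In this setting, suppose that Assumption 5 holds and that $\rho_n=(p\log n/n)^{1/2}+\eta\to0$.*

*(i) $B'\hat v\to0$ and $\hat\tau\to\tau$ in probability.*

*(ii) If $\mathcal Q=\{N(0,1)\}$ and $r_1<1$, then $|B'\hat v|+|\hat\tau-\tau|=O_P(\rho_n)$.*

The proof is in Appendix A.4. The score $\hat v'X$ is therefore asymptotically a valid instrument, although all of its components may be invalid. In (ii), the requirement $|v_0|<1$ means that $S$ adds less variance to the exposure liability than $X$ contributes when the pathways are held fixed.

## 4. Generalizations

### 4.1 Nonlinear pathways and bounded support

For normal noise, (3.1) has a local form, the heat equation. Let $G$ have a positive density on an open set, however small, and suppose that
$$A=T\{\mu(G)+W+\sigma(G)\varepsilon_0\},\qquad U\mid G\sim\Lambda\{\,\cdot\mid b(G)\}. \tag{4.1}$$
Here $T$ and $W$ are as in Assumption 1, $\varepsilon_0\sim N(0,1)$ is independent of $(G,U)$, $\sigma>0$, and $A$ and $Y$ are bounded. The map $h=(\mu,\sigma^2,b)$ into $\mathbb R^{k+2}$ is unknown and twice continuously differentiable, and its Jacobian $J$ has rank $k+2$. The kernel $\Lambda$ is twice continuously differentiable in total variation.

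Write $R^\psi(g)=E\{\psi(A,Y)\mid G=g\}=H^\psi\{h(g)\}$. Each function $H^\psi(\mu,t,b)$ satisfies $\partial_\mu^2H^\psi=2\partial_tH^\psi$. Call the model *regular at $g$* if, up to a multiple, this is the only linear relation among the first and second derivatives of $H^\psi$ at $h(g)$ that holds for all $\psi$.

**Theorem 4.1.** *Under (4.1), the observable equation*
$$v'\nabla^2R^\psi(g)\,v=d'\nabla R^\psi(g)\quad\text{for all }\psi \tag{4.2}$$
*has a solution $(v,d)$ with $v'\nabla E(A\mid G=g)\ne0$. If the model is regular at $g$, then every such solution has $J(g)v$ proportional to $(1,0,\dots,0)'$. Consequently the local causal slope*
$$\frac{\partial_\mu H^Y}{\partial_\mu H^A}\{h(g)\}=\frac{v'\nabla E(Y\mid G=g)}{v'\nabla E(A\mid G=g)}$$
*is identified. Regularity is generic in the following sense. For given $T,h,g$ there is a model with a real-valued outcome whose mixture with any model having the same $T$ and $h$ is regular at $g$, for all but finitely many mixing weights.*

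The proof is in Appendix A.5. The slope compares genotypes with equal pathway values and equal noise variance. It is the local IV estimand of Heckman and Vytlacil (1999).

### 4.2 Covariates and censored failure times

Theorem 3.1 applies within levels of observed covariates, with all components allowed to depend on them. Suppose next that $Y$ is a failure time, censored by a variable that is independent of $(A,G,Y)$ and exceeds $y_0$ with positive probability. Then the law of $(A,G,\min(Y,y_0))$ is identified. Applying Theorem 3.1 to this outcome gives the counterfactual survival curves on $[0,y_0)$, with no model for the hazard.

## 5. Discussion

Heteroscedasticity can reveal a valid instrument hidden among invalid ones, whatever the form of the outcome. Restrictions on interactions with unmeasured confounders are replaced by a restriction on the dimension of pleiotropy.

The results have limits. With one pathway they need three candidate IVs, so they do not contain single-variant MR GENIUS. They retain the substantive assumption that the noise governed by $S$ is independent of the confounders. Theorem 3.3 assumes unlinked variants, gives a rate only for normal noise, and supplies no confidence interval. Its estimator involves a nonconvex search in high dimension, and we have not studied it numerically. A practical algorithm and a distribution theory remain to be developed.

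## Appendix A: Proofs

### A.1 Bounded solutions of convolution equations

Let $\mathcal N$ be the standard normal law on the ambient space, $\partial_w$ the derivative along $w$, and $w^\perp=\{\omega:\omega'w=0\}$. For bounded measurable $f$, let $\operatorname{sp}f$ be the support of its Fourier transform as a tempered distribution. The following facts are classical.

**Lemma A.1.** *(i) If $f\star\mu=0$ a.e. for a finite signed measure $\mu$, then $\int e^{i\omega'z}\mu(dz)=0$ for all $\omega\in\operatorname{sp}f$. In particular, $f\star\mathcal N=0$ implies $f=0$ a.e.*

*(ii) If $\operatorname{sp}f\subset w_1^\perp\cup\dots\cup w_m^\perp$, then $\partial_{w_1}\cdots\partial_{w_m}(f\star\mathcal N)=0$. For $m=1$, it follows that $f(\cdot+tw_1)=f$ a.e. for every $t$.*

*Proof.* (i) If the convolution of $f$ with an integrable function vanishes, the Fourier transform of that function vanishes on $\operatorname{sp}f$ (Rudin, 1991, Theorem 9.3). Apply this to the reflected density of $\mu*\mathcal N$.

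(ii) The function $K=f\star\mathcal N$ has bounded derivatives of all orders. Its Fourier transform has some finite order $r$ and is supported in $\operatorname{sp}f$. The polynomial $\prod_i(\omega'w_i)^{r+1}$ vanishes on that support together with its derivatives up to order $r$. It therefore annihilates the transform (Hörmander, 1990, Theorem 2.3.3, applied after a cutoff). Thus $\partial_{w_1}^{r+1}\cdots\partial_{w_m}^{r+1}K=0$. A bounded polynomial on a line is constant, so each exponent in turn may be lowered to one. The last claim follows from (i). ∎

### A.2 Proof of Theorem 3.1

We use the versions of conditional expectations given by the model, which are defined for all $x$. By Fubini's theorem, both $\star$ and integration along a fixed direction preserve equality almost everywhere.

*Step 1: equation (3.1).* Let $f(x)$ be the mean of $\psi\{A_0,y(A_0,U)\}$ when $U\sim\Lambda(\cdot\mid B'x)$ and $A_0=T(\gamma'x+W)$. Replacing $x$ by $x+d_s+ev$ adds $\delta_s$ to $B'x$ and $e$ to $\gamma'x$. Hence $R_s^\psi=f\star\nu_s$, and (3.1) follows because convolutions commute.

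*Step 2: averaging along $v$.* Let $L=\gamma'X+W+\varepsilon$. Moving from $x$ to $x+tv$ leaves the law of $(U,\varepsilon)$ unchanged and adds $t$ to $L$. Tonelli's theorem gives (3.2), and bounded convergence gives (3.3).

By (3.2) with $C=\mathbb R$ and Assumption 4, the law of $A$ has the same null sets as $\kappa$. Therefore $a_-=\inf T$ and $a_+=\sup T$ are the essential bounds of $A$, and each is an atom of $A$ exactly when $T$ attains it. Also, $\kappa$ is finite on compact subintervals of $(a_-,a_+)$.

Call $I$ an *interior cell* if it is such a subinterval and $\Pr(A\in I)>0$. Call $\{a_+\}$ or $\{a_-\}$ an *end cell* if it is an atom. These notions depend only on the observed law. Fix a cell $I$ and a set $C$, and write $R_s$ for the regression of $1(A\in I,Y\in C)$. Define
$$\mathcal Lf(x)=\frac1{\kappa(I)}\int f(x+tv)\,dt\qquad\text{or}\qquad \mathcal Lf(x)=\lim_{t\to\pm\infty,\ t\in\mathbb Z}f(x+tv),$$
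for an interior cell or an end cell respectively.

Then $\varphi_s=\mathcal LR_s$ is the $\kappa$-average of $F_C(\cdot,x,s)$ over $I$, or is $F_C(a_\pm,x,s)$. It depends on $(x,s)$ only through $B'x+\delta_s$. Hence $\varphi_s(x)=\varphi(x+d_s)$ for a single function $\varphi$ with values in $[0,1]$.

*Step 3: part (i).* Apply $\mathcal L$ to $R_s\star\tilde\nu_{s'}=R_{s'}\star\tilde\nu_s$. By Tonelli's theorem or bounded convergence,
$$\varphi(\cdot+d_s)\star\tilde\nu_{s'}=\varphi(\cdot+d_{s'})\star\tilde\nu_s\quad\text{a.e.}$$
Let $\omega\in\operatorname{sp}\varphi$. Lemma A.1(i) gives
$$e^{i\omega'(d_s+\tilde d_{s'})}\tilde q_{s'}(\omega'\tilde v)=e^{i\omega'(d_{s'}+\tilde d_s)}\tilde q_s(\omega'\tilde v)\quad\text{for all }s,s'.$$
Taking moduli and using Assumption 3 yields $\omega'\tilde v=0$. By Lemma A.1(ii), $\varphi$ and all the $\varphi_s$ are invariant along $\tilde v$.

This holds for the end cells and for all interior cells with rational endpoints. Integrals over the latter determine a bounded function on $(a_-,a_+)$ up to a $\kappa$-null set. So $\tilde v$ is valid.

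*Step 4: part (ii) for end cells.* Mark the components of the second model with tildes, and fix $s$. By Step 1, each model supplies a solution of (3.1). By Step 3, both $\varphi_s$ and $\tilde\varphi_s$ are invariant along both $v$ and $\tilde v$. We must show that they are equal.

Put $P(x)=\Pr(A\in I\mid x,s)$. For an end cell, $Y=Y(A)$ implies that $\varphi_s$ and $\tilde\varphi_s$ both lie between $R_s$ and $R_s+1-P$. By invariance,
$$|\varphi_s(x)-\tilde\varphi_s(x)|\le1-P(x+tv)$$
for almost every $x$ and all integers $t$. The right side tends to zero as $t$ tends to $+\infty$ for $a_+$, or to $-\infty$ for $a_-$.

*Step 5: part (ii) for interior cells.* Let $I=[a_1,a_2]$, $w=\kappa(I)v$ and $\tilde w=\tilde\kappa(I)\tilde v$. We first show that $P$ is periodic. Put
$$P_1(x)=\Pr(A\ge a_1\mid x,s),\qquad P_2(x)=\Pr(A>a_2\mid x,s).$$
The sets $\{T\ge a_1\}$ and $\{T>a_2\}$ are half-lines whose endpoints differ by $\kappa(I)$. For any fixed $l$, $\Pr(L=l\mid x,s)=0$ a.e., since its integral along $v$ is zero. Therefore $P_2(x+w)=P_1(x)$ a.e. The second model likewise gives $P_2(x+\tilde w)=P_1(x)$. So $P_2$, $P_1$ and $P=P_1-P_2$ all have period $w-\tilde w$.

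Replace $R_s,P,\varphi_s,\tilde\varphi_s$ by their convolutions with $\mathcal N$. The invariances and the periodicity now hold everywhere, as do the relations $0\le R_s\le P$ and
$$\int R_s(x+tw)\,dt=\varphi_s(x),\quad\int R_s(x+t\tilde w)\,dt=\tilde\varphi_s(x),\quad\int P(x+tw)\,dt=1.$$
Fix $x$, and evaluate these functions at $x+t_1w+t_2\tilde w$ for $(t_1,t_2)\in\mathbb R^2$. For a positive integer $\ell$, the integral of $R_s$ over the strip $\{0\le t_2<\ell\}$ is $\ell\varphi_s(x)$. Its integral over the strip $\{-\ell\le t_1<0\}$ is $\ell\tilde\varphi_s(x)$. The difference is bounded by the integral of $P$ over the symmetric difference of the strips.

By periodicity, the integral of $P$ over the unit square with lower left corner $(i_1,i_2)\in\mathbb Z^2$ is a number $c_j$ that depends only on $j=i_1+i_2$. Summing over one row gives $\sum_jc_j=1$. The symmetric difference contains $2\min(|j+1|,\ell)$ squares with a given $j$. Hence
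$$|\varphi_s(x)-\tilde\varphi_s(x)|\le2\sum_jc_j\min(|j+1|/\ell,1)\longrightarrow0\qquad(\ell\to\infty).$$
By Lemma A.1(i), the unsmoothed functions agree a.e.

For almost every $x$, the $\kappa$-average of $F_C(\cdot,x,s)$ thus equals the $\tilde\kappa$-average of $\tilde F_C(\cdot,x,s)$ on every interior cell with rational endpoints. By decreasing limits, the same holds on every interior cell. Shrink the cells to a point $a$, and apply the Lebesgue differentiation theorem for the equivalent measures $\kappa$ and $\tilde\kappa$. This gives $F_C=\tilde F_C$ for almost every $a\in(a_-,a_+)$. Step 4 covers the endpoints. Finally, let $C$ range over half-lines with rational endpoints. ∎

### A.3 Proof of Lemma 3.2

(i) Suppose that $\Gamma\in e_0+h\mathbb Z$ with $h>0$. This includes constant $\Gamma$. Let $W$ be standard normal and $V$ uniform on $(0,1)$, independent of each other and of $(G,\Gamma)$. For $c\in\{0,2\pi/h\}$, set
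$$A=X_1+W+S\Gamma,\qquad b=X_2+cX_1+ce_0S,\qquad U=(b,W,V),$$
$$Y(a)=1\big[V\le\tfrac12+\tfrac14\cos\{b-c(a-W)\}\big].$$
Assumptions 1, 2 and 4 hold. Since $b-c(A-W)\in X_2+2\pi\mathbb Z$, both values of $c$ give the same $(A,G,Y)$. For $c=0$, $Y(a)$ does not depend on $a$. For $c=2\pi/h$,
$$E\{Y(a)\mid G\}=\tfrac12+\tfrac14e^{-c^2/2}\cos(b-ca).$$

(ii) Given $G$, let $(W,V)$ be centered normal with covariance $4I_2-S(1,\beta)'(1,\beta)$, independently of $\Gamma$. Set
$$A=X_1+W+S\Gamma,\qquad Y(a)=\beta a+(X_2-\beta X_1)+V-\beta W.$$
The law of $U=(X_2-\beta X_1,W,V)$ depends on $G$ only through $X_2-\beta X_1$ and $S$. Given $G$, the vector $(A-X_1,Y-X_2)=(W+S\Gamma,V+\beta S\Gamma)$ is $N(0,4I_2)$ for every $\beta\in[-1,1]$. ∎

### A.4 Proof of Theorem 3.3

Constants $C$ do not depend on $n$. Write $\bar R_{sj}$ for $\bar R_s^{\psi_j}$, and let $K_{sj}=\bar R_{sj}\star\mathcal N$. The functions $K_{sj}$ take values in $[0,1]$, are 1-Lipschitz, and are real analytic. Step 1 of Appendix A.2 shows that
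$$\bar R_1^\psi=\bar R_0^\psi\star\nu,\qquad\text{where }\nu\text{ is the law of }d_0+\Gamma v_0. \tag{A.1}$$
In particular, (5a) also holds for $s=1$.

*Step 1: a uniform error bound.* Fix $\zeta>1$. We claim that, with probability tending to one,
$$|\hat K_{sj}(z)-K_{sj}(M'z)|\le C\rho_ne^{\zeta\|z\|^2/2}\quad\text{for all }s,\ j\le n,\ \|z\|\le\eta^{-1/2}. \tag{A.2}$$
Rounding moves $z$ by at most $1/n$ and does not increase $\|z\|$, so it suffices to treat grid points. All coordinates satisfy $|z_i|\le\eta^{1/2}$. Boundedness of $X_i$ gives $Ee^{tX_i}\le\exp[\{1+o(1)\}t^2/2]$, uniformly in $i$ and $|t|\le2\eta^{1/2}$.

The mean of the summand in stratum $s$ is $Ef(X)$, where $f(x)=\bar R_{sj}(M'x)e^{z'x-|z|^2/2}$. For standard normal $X$ this equals $K_{sj}(M'z)$. With $M_i$ the $i$th row of $M$,
$$|\partial_i^3f(x)|\le C(|M_i|+|z_i|)^3e^{z'x-|z|^2/2}.$$
Following Lindeberg's method, replace the coordinates by normal variables one at a time and expand to second order. The first two moments match. The moment bound above controls the remainders, giving a bias of at most
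$$Ce^{|z|^2/4}\sum_i(|M_i|+|z_i|)^3\le C\eta(1+\|z\|)^3e^{|z|^2/4}.$$

For large $n$, the summand has standard deviation at most $e^{\zeta|z|^2/2}$. By the Chebyshev and Hoeffding inequalities, a median of $m$ block means lies within two block standard errors of the mean with probability at least $1-e^{-m/8}$; see Lugosi and Mendelson (2019). Both strata have size of order $n$ with probability tending to one. There are at most $2n(2n^2+1)^p$ triples $(s,j,z)$, and $e^{-m/8}\le n^{-5p}$. A union bound proves (A.2).

*Step 2: the criterion.* On the compact set of $(v,d,\tilde Q)$ with $v,d\in\mathbb R^{k+1}$, $|v|\le r_1$, $|d|\le r_2$ and $\tilde Q\in\mathcal Q$, define
$$D(v,d,\tilde Q)=\sup_{j}\sup_{|t|\le1}\frac1j\Big|K_{1j}(t)-\int K_{0j}(t+d+ev)\,\tilde Q(de)\Big|.$$
This function is continuous, because the $K_{0j}$ are uniformly bounded and Lipschitz. Since $\|Mt\|=|t|$, the map $M'$ sends $\{\|z\|\le1\}$ onto the unit ball.

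Let $\Delta_n$ be the supremum of $|\hat D(v,d,\tilde Q)-D(M'v,M'd,\tilde Q)|$ over the search set, and put $r(e)=1+r_2+r_1|e|$. On the event (A.2),
$$\Delta_n\le C\rho_n+\sup_{\tilde Q\in\mathcal Q}\int\Big[\min\{1,C\rho_ne^{\zeta r(e)^2/2}\}+1\{r(e)>\eta^{-1/2}\}\Big]\tilde Q(de).$$
The right side tends to zero because $\mathcal Q$ is tight. In case (ii) it is $O(\rho_n)$, if $\zeta$ is chosen with $\zeta r_1^2<1$. The point $(Mv_0,Md_0,Q)$ is in the search set, and $D(v_0,d_0,Q)=0$. Therefore
$$D(M'\hat v,M'\hat d,\hat Q)\le2\Delta_n+1/n. \tag{A.3}$$

*Step 3: the zeros of $D$.* Suppose that $D(v,d,\tilde Q)=0$, and let $\tilde\nu$ be the law of $d+ev$ when $e\sim\tilde Q$. By analyticity and Lemma A.1(i), $\bar R_{1j}=\bar R_{0j}\star\tilde\nu$ for all $j$. Rational quadrants determine a probability law, so the equality holds for all $\psi$. Theorem 3.1(i), applied to the limit model, and (5b) now give $v=\lambda v_0$ for some real $\lambda$.

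Comparison with (A.1) shows that $|q(\omega'v_0)|=|\tilde q(\lambda\omega'v_0)|$ on $\operatorname{sp}\bar R_0^\psi$, where $q$ and $\tilde q$ are the characteristic functions of $Q$ and $\tilde Q$. Suppose that $\lambda=0$, or that we are in case (ii) and $|\lambda|\ne1$. Then $\operatorname{sp}\bar R_0^\psi\subset v_0^\perp$, so $\bar R_0^\psi$ is constant along $v_0$. This is false for $\psi=A$. Hence $\lambda\ne0$, and $\lambda=\pm1$ in case (ii).

By (A.3) and compactness, $M'\hat v$ converges in probability to a compact set of nonzero multiples of $v_0$.

*Step 4: linear growth in case (ii).* Let $(v_*,d_*)$ be a zero of $D$, so that $v_*=\pm v_0$. By Gaussian integration by parts, the derivative of $(v,d)\mapsto EK_{0j}(t+d+\Gamma v)$ at this zero, in the direction $(\dot v,\dot d)$, is
$$(\partial_{\dot d}+\partial_{v_*}\partial_{\dot v})K_{1j}(t). \tag{A.4}$$
We show that if (A.4) vanishes for all $j$ and $|t|\le1$, then $\dot v=\dot d=0$.

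By analyticity, it then vanishes for all $t$. By Lemma A.1(i), $i\omega'\dot d-(\omega'v_*)(\omega'\dot v)=0$ on $\operatorname{sp}\bar R_{1j}$. The real and imaginary parts vanish separately, so Lemma A.1(ii) gives
$$\partial_{\dot d}K_{1j}=0,\qquad\partial_{v_0}\partial_{\dot v}K_{1j}=0.$$
Fix a rational $a_0\in(a_-,a_+)$, and split $\psi_j$ into its parts on $\{A\le a_0\}$ and $\{A>a_0\}$. Each part is a linear combination of quadrant indicators. For its smoothed regression $K$, the function $\partial_{\dot v}K$ is therefore constant along $v_0$. The unsmoothed regression tends to zero pointwise in one of the directions $\pm v_0$. By dominated convergence, so does $\partial_{\dot v}K$. Hence $\partial_{\dot v}K_{1j}=0$.

All the regressions $\bar R_1^\psi$ are thus invariant along $\dot v$ and $\dot d$. Applying $\mathcal L$ as in Appendix A.2 shows that both directions are valid. By (5b), they are multiples of $v_0$. The regression of $A$ is not constant along $v_0$, so both are zero.

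It follows that $D$ is at least a positive constant times the distance to its zero set. Otherwise, take a sequence along which the ratio tends to zero. By compactness, the distance tends to zero. Pass to a subsequence on which the nearest zeros converge and the unit directions from them converge. Then (A.4) vanishes in a nonzero direction, which is a contradiction. By (A.3),
$$\min_\pm|M'\hat v\mp v_0|=O_P(\rho_n).$$

*Step 5: conclusion.* The claims about $B'\hat v=B_0'M'\hat v$ follow from Steps 3 and 4. For $\hat\tau$, note first that $E|\mathbb P_n(YX)-E(YX)|^2\le p/n$. Next apply Lindeberg's replacement to $(v'x)\bar R_s^Y(M'x)$. Its $i$th pure third derivative is at most $C(|v_i||M_i|^2+|v'x||M_i|^3)$ in absolute value, so the error is $O(\eta)$, uniformly over $\|v\|\le r_1$. Therefore
$$\mathbb P_n(Y\hat v'X)=(M'\hat v)'E(YZ)+O_P(\rho_n),$$
with the expectation taken in the limit model. The same holds for $A$. The ratio $v'E(YZ)/v'E(AZ)$ equals $\tau$ at every nonzero multiple of $v_0$, and is smooth near it. Both parts follow. ∎

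### A.5 Proof of Theorem 4.1

The normal density with mean $\mu$ and variance $t$ satisfies the heat equation, and hence so does $H^\psi$. By the chain rule, (4.2) reads
$$(Jv)'\nabla^2H^\psi\,(Jv)=(Jd-\partial_v^2h)'\nabla H^\psi .$$
Since $J$ is onto, we may choose $Jv=(1,0,\dots,0)'$ and $Jd=\partial_v^2h+(0,2,0,\dots,0)'$. This solves (4.2), and $v'\nabla R^A=\partial_\mu H^A>0$.

Under regularity, any solution makes $(Jv)(Jv)'$ a multiple of $\operatorname{diag}(1,0,\dots,0)$. This gives the stated form of $Jv$ and the formula for the slope. Any competing model of the form (4.1) also supplies a solution of (4.2), and so has the same slope.

For genericity, let $W\sim N(0,1)$ and $V\sim N(b,I_k)$ be independent. Let $Y(a)$ be a fixed Borel-bijective real coding of $(W,V)$. Choose $a_0$ such that $\{T>a_0\}$ is a half-line, with endpoint $l$. Consider test functions $1(A>a_0)\chi(W,V)$ with $\chi$ bounded. A linear relation among derivatives that holds for all of them must hold for
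$$\Phi\{(\mu+w-l)/\sqrt t\}\,\exp(-|z-b|^2/2),\quad\text{for all }(w,z),$$
where $\Phi$ is the standard normal distribution function. Replace $\partial_t$ by $\frac12\partial_\mu^2$. The first and second derivatives become multiples of distinct monomials in $(\partial_\mu,\partial_b)$, except that $\partial_t$ and $\partial_\mu^2$ give the same monomial. Distinct monomials give linearly independent functions, because one further derivative in $w$ turns them into distinct Hermite functions. So this model is regular.

Let $m$ be the number of distinct first and second partial derivatives. Regularity means that some minor of order $m-1$ is nonzero in the array of these derivatives indexed by $\psi$. In a mixture, with $U$ taking values in the disjoint union of the two spaces, that minor is a polynomial in the mixing weight. It is nonzero at weight one, and so has finitely many zeros. ∎

## References

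Angrist, J. D., Graddy, K. and Imbens, G. W. (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. *Rev. Econ. Stud.* **67**.

Bowden, J., Davey Smith, G. and Burgess, S. (2015). Mendelian randomization with invalid instruments: effect estimation and bias detection through Egger regression. *Int. J. Epidemiol.* **44**.

Bu, Q., Su, W., Zhang, X., Zhao, X. and Liu, Z. (2026). Identification and inference for structural accelerated failure time models via instrument interactions. arXiv:2605.28341.

Choquet, G. and Deny, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *C. R. Acad. Sci. Paris* **250**.

D'Haultfœuille, X., Hoderlein, S. and Sasaki, Y. (2024). Testing and relaxing the exclusion restriction in the control function approach. *J. Econometrics* **240**.

Guo, Z., Kang, H., Cai, T. T. and Small, D. S. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. *J. R. Stat. Soc. B* **80**.

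Heckman, J. J. (1990). Varieties of selection bias. *Amer. Econ. Rev.* **80**.

Heckman, J. J. and Vytlacil, E. J. (1999). Local instrumental variables and latent variable models for identifying and bounding treatment effects. *Proc. Natl. Acad. Sci. USA* **96**.

Hörmander, L. (1990). *The Analysis of Linear Partial Differential Operators I*, 2nd ed. Springer.

Huang, S., Robinson, M. and Locatello, F. (2026). Addressing instrument-outcome confounding in Mendelian randomization through representation learning. arXiv:2602.19782.

Imbens, G. W. and Newey, W. K. (2009). Identification and estimation of triangular simultaneous equations models without additivity. *Econometrica* **77**.

Kang, H., Guo, Z., Liu, Z. and Small, D. (2024). Identification and inference with invalid instruments. arXiv:2407.19558.

Kang, H., Zhang, A., Cai, T. T. and Small, D. S. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. *J. Amer. Statist. Assoc.* **111**.

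Kolesár, M., Chetty, R., Friedman, J., Glaeser, E. and Imbens, G. W. (2015). Identification and inference with many invalid instruments. *J. Bus. Econom. Statist.* **33**.

Kolesár, M. and Plagborg-Møller, M. (2024). Dynamic causal effects in a nonlinear world: the good, the bad, and the ugly. arXiv:2411.10415.

Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. *J. Bus. Econom. Statist.* **30**.

Li, S. and Guo, Z. (2020). Causal inference for nonlinear outcome models with possibly invalid instrumental variables. arXiv:2010.09922.

Liu, Z., Ye, T., Sun, B., Schooling, M. and Tchetgen Tchetgen, E. (2023). Mendelian randomization mixed-scale treatment effect robust identification and estimation for causal inference. *Biometrics* **79**.

Lugosi, G. and Mendelson, S. (2019). Mean estimation and regression under heavy-tailed distributions: a survey. *Found. Comput. Math.* **19**.

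Rigobon, R. (2003). Identification through heteroskedasticity. *Rev. Econ. Stat.* **85**.

Rudin, W. (1991). *Functional Analysis*, 2nd ed. McGraw-Hill.

Sun, B., Liu, Z. and Tchetgen Tchetgen, E. (2023). Semiparametric efficient G-estimation with invalid instrumental variables. *Biometrika* **110**.

Tchetgen Tchetgen, E., Sun, B. and Walter, S. (2021). The GENIUS approach to robust Mendelian randomization inference. *Statist. Sci.* **36**.

Ye, T., Liu, Z., Sun, B. and Tchetgen Tchetgen, E. (2024). GENIUS-MAWII: for robust Mendelian randomization with many weak invalid instruments. *J. R. Stat. Soc. B* **86**.
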